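\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corollary}[theo]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\A}{\mathbb A}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ker}{\operatorname{Ker}}

\title[Clifford relations for categorical vertex operators]{Clifford relations for categorical vertex operators via representation theory of $sl(\infty)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

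\begin{document}

\begin{abstract}
Frenkel, Penkov and Serganova lifted the fermionic vertex operators to complexes of endofunctors on polynomial $sl(\infty)$-modules, and obtained the Clifford relations for their Euler characteristics. We prove their three conjectures and determine which relations hold for the complexes themselves. Cautis and Sussan conjectured Clifford relations for a closely related family of complexes in Khovanov's Heisenberg category. Gonz\'alez proved them, the mixed ones under a finiteness assumption. We show that both mixed relations are false in general, and we find the exact condition. A module category over the Heisenberg category satisfies the Clifford relations, in direct sum form, if and only if the vertex operators preserve bounded complexes up to homotopy and every object is annihilated by a Schur functor of the annihilation functor. The first condition is automatic for semisimple categories.
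\end{abstract}

\maketitle

\section{Introduction}

The boson-fermion correspondence \cite{F} expresses the generators of the infinite Clifford algebra through operators on symmetric functions. Up to a shift of charge, the fermions are
$$X_a=\sum_{p-q=a}(-1)^qh_pe_q^*,\qquad X_a^*=\sum_{p-q=a}(-1)^pe_ph_q^*,$$
where $h_n,e_n$ multiply by the complete and elementary symmetric functions and $h^*_n,e^*_n$ are their adjoints. The Clifford relations become
\begin{gather}
X_aX_b+X_{b-1}X_{a+1}=0,\qquad X^*_aX^*_b+X^*_{b-1}X^*_{a+1}=0,\label{cl1}\\
X_aX_b^*+X^*_{b+1}X_{a-1}=\delta_{a+b,0}.\label{cl2}
\end{gather}
These infinite sums make sense because almost all of their terms kill a given vector. A complex can also be finite for another reason: its terms may all be nonzero, but almost all of them cancel. Our aim is to find out exactly when the Clifford relations survive the passage from sums to complexes.

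Frenkel, Penkov and Serganova \cite{FPS} replaced $X_a,X_a^*$ by complexes $\X_a,\X_a^*$ of endofunctors on the category $\TT^+$ of polynomial $sl(\infty)$-modules. They derived (\ref{cl1}) and (\ref{cl2}) by taking Euler characteristics, and made three conjectures about the complexes. In sections 2 and 3 we realize $\X_a,\X_a^*$ in Khovanov's Heisenberg category $\HH$, write their differentials as differential operators, and compute their homology on simple modules. This is the first conjecture. Section 4 contains the other two. There we also lift (\ref{cl1}), and (\ref{cl2}) for $a+b\neq0$, to homotopy equivalences in $\HH$, with no finiteness assumption. They come from actions of $sl(2)$ and $sl(1|1)$ on normally ordered products.

For $a+b=0$ the complexes of \cite{FPS} give the identity only up to an even shift, which depends on the module (Corollary \ref{diag}). The remedy is to reverse the differential of $\X_a^*$. We call the result $\Y_a$. Up to shifts, $\X_{-i}$ and $\Y_i$ are the complexes $\mathsf C_i^-$ and $\mathsf C_i^+$ of Cautis and Sussan. Their conjecture \cite[\S3.3]{CS} asserts that (\ref{cl1}) lifts to the homotopy category of $\HH$, and that in this category there are equivalences and distinguished triangles
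\begin{gather}
\Y_{b+1}\X_{a-1}\simeq\X_a\Y_b[\pm1]\quad\text{for }a+b\ne0,\label{cs1}\\
\X_a\Y_{-a}\to\Id\to\Y_{1-a}\X_{a-1}.\label{cs2}
\end{gather}

Let $\A$ be any module category over $\HH$. We call $\A$ \emph{convergent} if, for all $M\in\A$, the complexes $\X_aM$ and $\Y_aM$ are homotopy equivalent to bounded complexes. We call $M$ \emph{Schur-finite} if it is killed by the annihilation functor $\cD_\lambda$ for some partition $\lambda$. After some preparation in section 5, we prove the main result in section 6 (Theorems \ref{main} and \ref{iff}):
\begin{quote}\itshape
One has $M\simeq\X_a\Y_{-a}M\oplus\Y_{1-a}\X_{a-1}M$ for all $a$ and all $M\in\A$ if and only if $\A$ is convergent and all its objects are Schur-finite. In that case all the other Clifford relations hold as well.
\end{quote}
An arbitrary convergent category is the direct sum of its Schur-finite part and a part on which all vertex operators vanish. Every semisimple module category is convergent, and the first conjecture of \cite{FPS} remains true in it (Theorem \ref{ss}).

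Finally, in section 7 we show that (\ref{cs1}) and (\ref{cs2}) fail in $\HH$ for all values of the indices, whether total complexes are formed with sums or with products. We do not treat the categorification of power sums discussed in \cite[\S8]{FPS}.

The closest earlier work is that of Gonz\'alez \cite{G}. She lifted (\ref{cl1}) to the homotopy category of $\HH$, and proved (\ref{cs1}) and (\ref{cs2}) in finite quotients of $\HH$, where the complexes are bounded. This covers the Fock space, which motivated the conjecture. Thus the existence of the equivalences in Theorem \ref{even} is due to her. What we add there is that they are given by the maps of \cite{FPS}. Once the complexes of \cite{FPS} and \cite{CS} are compared, Proposition \ref{bott} can also be deduced from her results. Categorical vertex operators go back to Cautis and Licata \cite{CL}, and Tian \cite{T} studied the opposite direction of the correspondence. Gruson and Serganova \cite{GS} obtained Clifford relations in Grothendieck groups from Bott's theorem and from even and odd root subalgebras; sections 3 and 4 use the same mechanisms for complexes. Annihilation by a Schur functor is the finiteness condition of Deligne \cite{D1}, and our categories of sequences imitate the ultraproduct construction of his interpolation categories \cite{D2}.

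\section{Recollection of the categories $\TT^+$ and $\HH$}

We work over $\CC$. The objects of $\TT^+$ are finite direct sums of the simple modules $V_\lambda\subset V^{\otimes|\lambda|}$, where $V$ is the natural module, with basis $\{v_i\}$. By Schur--Weyl duality $M\in\TT^+$ is a polynomial functor of $V$, so it can be evaluated on any vector superspace $W$. The Lie superalgebra $gl(W)$ acts on $M(W)$. We write $E_{uw}$ for the matrix unit taking a basis vector $w$ to $u$, and abbreviate the subscript $v_i$ to $i$.

The annihilation functors $\cD_\lambda$ are determined by
\begin{equation}\label{defD}
M(V\oplus W)=\bigoplus_\lambda(\cD_\lambda M)(V)\otimes V_\lambda(W).
\end{equation}
They agree with the functors $M\mapsto((V_*)_\lambda\otimes M)^+$ of \cite{FPS}. Indeed, by \cite[\S4]{FPS} contraction identifies $(V_*^{\otimes l}\otimes V^{\otimes m})^+$ with a sum of copies of $V^{\otimes(m-l)}$ indexed by the injections $\{1,\dots,l\}\to\{1,\dots,m\}$. This sum is, $S_l\times S_m$-equivariantly, the part of $(V\oplus\CC^l)^{\otimes m}$ which is linear in each basis vector of $\CC^l$. Put
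$$\cH_n=S^n(V)\otimes\cdot\,,\qquad\cE_n=\Lambda^n(V)\otimes\cdot\,,\qquad\cH_n^*=\cD_{(n)},\qquad\cE_n^*=\cD_{(1^n)}.$$
These functors are zero for $n<0$.

Let $P=\cH_1$ and $Q=\cH_1^*$. Thus $QM$ is the part of $M(V\oplus\CC u)$ which is linear in $u$. There are permutations of the factors of $P^n$ and $Q^n$, the Leibniz decomposition
\begin{equation}\label{leib}
QP=PQ\oplus\Id,
\end{equation}
and the maps
\begin{equation}\label{capcup}
PQ\to\Id,\quad v_i\otimes m\mapsto E_{iu}m,\qquad\qquad\Id\to PQ,\quad m\mapsto\sum_iv_i\otimes E_{ui}m.
\end{equation}
The inclusion $PQ\to QP$ and the projection $QP\to\Id$ are the maps which in \cite{FPS} come from the socle of $V_*\otimes V$ and from the contraction $V_*\otimes V\to\CC$.

These transformations define an action on $\TT^+$ of Khovanov's idempotent complete monoidal category $\HH$ \cite{K}, in which $P$ and $Q$ are biadjoint. Schur--Weyl duality identifies it with Khovanov's action by induction and restriction for symmetric groups \cite{HY}. The action is faithful. For $\End(P^m)$ this is established in the proof of \cite[Proposition 4]{K}, and adjunction together with (\ref{leib}) identifies every other Hom space between words in $P,Q$ with a direct sum of such spaces. Hence \emph{identities between morphisms of $\HH$ may be checked on $\TT^+$}.

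We use the three commuting involutions of $\HH$ from \cite[\S2.1]{K}. The first, $\xi_1$, changes the sign of transpositions, and so takes $\cD_\lambda$ to $\cD_{\lambda'}$, where $\lambda'$ is the conjugate partition. The second, $\xi_2$, is contravariant, fixes $P$ and $Q$, and exchanges the maps (\ref{capcup}). The third, $\xi_3$, exchanges $P$ and $Q$ and reverses the order of products. The composition $\xi_2\xi_3$ is passage to adjoints.

A \emph{module category} is an essentially small, idempotent complete, additive $\CC$-linear category $\A$ with an action of $\HH$. We embed $\A$ in the category $\widehat\A$ of linear functors from $\A^{op}$ to vector spaces. By precomposition with adjoints, $\HH$ acts on $\widehat\A$ by exact functors which preserve sums and products.

Differentials lower the degree by one, and $[1]$ raises it by one. The sign $\simeq$ means homotopy equivalence, and $K^b(\A)$ is the bounded homotopy category. A bicomplex $C$ in $\A$ has total complexes $C^\oplus\subset C^\Pi$ in $\widehat\A$, formed with sums and with products. When no superscript is shown we mean $C^\oplus$.

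We also need the \emph{perturbation lemma}, see \cite{C}. Suppose that $(C,d_0)$ is the direct sum of a complex $C'$ and a complex with contracting homotopy $h$, and extend $h$ by zero on $C'$. If $d_0+\delta$ is another differential and $1+h\delta$ is invertible, then $(C,d_0+\delta)$ is homotopy equivalent to $C'$ with a modified differential. All maps involved are given by universal formulas.

\section{The complexes $\X_a$, $\X_a^*$ and $\Y_a$}

For the moment allow $V$ to be a superspace. Fix $\epsilon\in\{0,1\}$. Let $\CC[x]$ be the free supercommutative algebra on variables $x_i$ of parity $|v_i|+\epsilon$, and let $u$ be a vector of parity $1+\epsilon$. On
$$\CC[x]\otimes M(V\oplus\CC u)$$
consider the odd operators
\begin{equation}\label{theta}
\theta=\sum_i(-1)^{|v_i|}\partial_{x_i}E_{iu},\qquad\eta=\sum_i(-1)^{|v_i|}x_iE_{ui}.
\end{equation}
The summands of each operator anticommute, so $\theta^2=\eta^2=0$. The signs are those for which $\theta$ and $\eta$ supercommute with the action $x_i\partial_{x_j}+E_{ij}$ of $gl(V)$. Thus (\ref{theta}) is the extension to superspaces of the natural transformations defined for even $V$.

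Write $N_x,N_u$ for the degrees in $x,u$, and take the part where $N_x-N_u=a$. We get three complexes in $\HH$:
$$\begin{array}{c|c|c|c|c}
&\epsilon&\text{terms }(p-q=a)&\text{degree}&\text{differential}\\\hline
\X_a&0&\cH_p\cE_q^*&q&\theta\\
\X^*_a&1&\cE_p\cH_q^*&p&\theta\\
\Y_a&1&\cE_p\cH_q^*&-p&\eta
\end{array}$$
Their Euler characteristics are $X_a$, $X_a^*$ and $X_a^*$. On $M=V^{\otimes m}$ the operator $\theta$ removes one factor $x_i$ and substitutes $v_i$ for one $u$. Up to nonzero scalars in each degree, this is the differential of \cite[\S6]{FPS}, where in the formula for $\theta_a^*$ the sign should be attached to the exterior factor. We have shifted the grading of $\X_a^*$ by $a$.

Each differential is a multiple of one of the maps (\ref{capcup}), placed between symmetrizers and antisymmetrizers. Therefore
\begin{equation}\label{sym}
\xi_1\X_a\cong\X_a^*[-a],\qquad\xi_2\X_a^*\cong\Y_a,\qquad\xi_3\X_a\cong\X^*_{-a}.
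\end{equation}
In particular, $\Y_{-a}$ is the termwise left and right adjoint of $\X_a$.

The following statement is the conjecture of \cite[\S6]{FPS}.

\begin{prop}\label{bott}
If $a=\lambda_j-j$ for some $j\ge1$, then $\X_aV_\lambda$, $\X_a^*V_{\lambda'}$ and $\Y_aV_{\lambda'}$ are exact. Otherwise put
$$q=\#\{j\mid\lambda_j-j>a\},\qquad\mu=(\lambda_1-1,\dots,\lambda_q-1,a+q,\lambda_{q+1},\dots).$$
Then $\X_aV_\lambda\simeq V_\mu[q]$, $\ \X_a^*V_{\lambda'}\simeq V_{\mu'}[a+q]$ and $\Y_aV_{\lambda'}\simeq V_{\mu'}[-a-q]$.
\end{prop}

\begin{proof}
Let $\epsilon=0$, and evaluate on an even space $V$ of finite dimension $n>|\lambda|+|a|$. For the standard positive Hermitian forms on $\CC[x]$ and on tensor powers of $V\oplus\CC u$, the operators $\theta$ and $\eta$ are adjoint. So the homology of either is isomorphic to the $gl(V)$-module $\Ker\theta\cap\Ker\eta$.

On $\operatorname{Proj}\CC[x]$ let $R$ be the kernel of $V\otimes\cO\to\cO(1)$. Apply the functor $V_\lambda$ to this two-term complex and twist by $\cO(a)$. We obtain a resolution of $V_\lambda(R)\otimes\cO(a)$ with terms $\cE_q^*V_\lambda\otimes\cO(a+q)$ and differential $\eta$. Its terms have no higher cohomology, since $a>-n$. Hence $\eta$ computes $H^\bullet(V_\lambda(R)\otimes\cO(a))$.

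By Bott's theorem \cite[\S4.1]{W}, this cohomology vanishes if the sequence $(a,\lambda_1-1,\dots,\lambda_{n-1}-n+1)$ has a repetition. Otherwise it is $V_\mu$, where $(\mu_j-j+1)$ is the decreasing rearrangement of the sequence, and its degree is the number of inversions. This gives the claim for $\X_a$. Changing the parity of $V$ and $u$ conjugates all partitions and gives the other two claims.
\end{proof}

\section{Categorifying the homogeneous identities}

To compose two vertex operators we use two sets of variables. Let $V$ be even, $x$ even and $u$ odd. Let $y$ and $w$ have opposite parities, and put
$$\cZ M=\CC[x,y]\otimes M(V\oplus\CC u\oplus\CC w).$$
Denote by $\cZ_{a,b}$ the part where $N_x-N_u=a$ and $N_y-N_w=b$. Set
\begin{gather*}
\theta_1=\sum\partial_{x_i}E_{iu},\qquad\theta_2=\sum\partial_{y_i}E_{iw},\qquad\eta_2=\sum y_iE_{wi},\\
\kappa=\sum y_i\partial_{x_i},\qquad\kappa'=\sum x_i\partial_{y_i}.
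\end{gather*}
On homogeneous components, $\kappa,\kappa',E_{uw},E_{wu}$ are combinations of permutations, and $\theta_1,\theta_2,\eta_2$ involve in addition one map (\ref{capcup}). So all of them are morphisms of $\HH$.

\begin{lemma}\label{wick}
In $\HH$ the compositions have the following form, where $i\geq 0$. The two differentials in each row anticommute.
$$\begin{array}{c|c|c|c}
&\text{terms}&\text{outer differential}&\text{inner differential}\\\hline
\X_a\X_b,\ \X_a\X_b^*&\bigoplus\cZ_{a+i,b-i}t^i&\theta_1+\kappa\partial_t&\theta_2-E_{uw}\partial_t\\
\X_a\Y_b&\bigoplus\cZ_{a+i,b-i}t^i&\theta_1+\kappa\partial_t&\eta_2-E_{wu}t\\
\X^*_b\X_a&\bigoplus\cZ_{a-i,b+i}\tau^i&\theta_2+\kappa'\partial_\tau&\theta_1+E_{wu}\partial_\tau\\
\Y_b\X_a&\bigoplus\cZ_{a-i,b+i}\tau^i&\eta_2+\kappa\tau&\theta_1+E_{wu}\partial_\tau
\end{array}$$
For $\X_a\X_b$ the variables $y$ are even and $t$ is odd. In all other cases the variables $y$ are odd and $t,\tau$ are even.
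\end{lemma}

\begin{proof}
In the first two rows the inner functor is evaluated on $V\oplus\CC u$, so it acquires one more variable $t=y_u$. Expansion in powers of $t$ is an iteration of (\ref{leib}), hence an isomorphism in $\HH$. The matrix unit $E_{iu}$ in the outer differential now acts as $E_{iu}+y_i\partial_t$. The inner differential (\ref{theta}) acquires a summand for the odd vector $u$, with sign $-1$. In the last two rows the new variable is $\tau=x_w$, the outer matrix units act as $E_{iw}+x_i\partial_\tau$ and $E_{wi}+\tau\partial_{x_i}$, and $w$ is even. In every case the inner differential supercommutes with the outer matrix units, by naturality.
\end{proof}

In particular, the compositions are bicomplexes. Furthermore, $(\cZ_{a,b},\theta_1,\theta_2)$ is a bicomplex, and all maps in the exact sequences
$$0\to\cZ_{a,b}\to\X_a\X_b^*\xrightarrow{\partial_t}\X_{a+1}\X^*_{b-1}\to0,\qquad0\to\cZ_{a,b}\to\X^*_b\X_a\xrightarrow{\partial_\tau}\X^*_{b+1}\X_{a-1}\to0$$
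commute with both differentials. The maps are the inclusions and contractions of \cite{FPS}, suitably normalized. This proves the second conjecture of \cite[\S7]{FPS}.

For even $y$, let $\sigma$ exchange $(x,u)$ with $(y,w)$, and put
$$\varphi=\sigma\partial_t:\ \X_a\X_b\to\cZ_{b-1,a+1}[1]\subset\X_{b-1}\X_{a+1}[1].$$
Its components are the maps
\begin{equation}\label{arrows}
\cH_m\cE_n^*\cH_p\cE_q^*\to\cH_m\cH_{p-1}\cE^*_{n-1}\cE_q^*\to\cH_{p-1}\cE_q^*\cH_m\cE_{n-1}^*
\end{equation}
which form the long exact sequences of \cite[\S7]{FPS}.

\begin{theo}\label{even}
The map $\varphi$ is a morphism of complexes, and it is a homotopy equivalence for $a<b$. For $a<b$ we have in $\HH$
$$\X_a\X_b\simeq\X_{b-1}\X_{a+1}[1],\qquad\X^*_a\X^*_b\simeq\X^*_{b-1}\X^*_{a+1}[1],\qquad\Y_a\Y_b\simeq\Y_{b-1}\Y_{a+1}[-1].$$
For $b=a+1$ these complexes are contractible.
\end{theo}

\begin{proof}
Put $D=\theta_1+\theta_2$, $f=\kappa-E_{uw}$ and $e=\sigma f\sigma=\kappa'-E_{wu}$. The differential of $\X_a\X_b$ is $D+f\partial_t$, with $t$ odd. Hence $f$ and $e$ commute with $D$, the map $\varphi$ is a morphism, and $\X_a\X_b$ is the cone of $f:\cZ_{a+1,b-1}\to\cZ_{a,b}$. On $\cZ_{a,b}$ we have
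$$[e,f]=N_x-N_y+N_w-N_u=a-b.$$
So $sl(2)$ acts on the complex $\bigoplus_{i\in\ZZ}\cZ_{a+i,b-i}$. In each degree there are finitely many weights, so the action factors through a finite-dimensional semisimple algebra. The decomposition into isotypic components therefore takes place in $\HH$ and respects $D$.

Let $a<b$. Then $f:\cZ_{a+1,b-1}\to\cZ_{a,b}$ is a split epimorphism of complexes. Its kernel $K$ vanishes if $b=a+1$, and the inclusion $Kt\subset\X_a\X_b$ is a homotopy equivalence. Similarly, $f:\cZ_{b,a}\to\cZ_{b-1,a+1}$ is a split monomorphism with complement $\Ker e=\sigma K$, so the inclusion $\sigma K\subset\X_{b-1}\X_{a+1}$ is a homotopy equivalence. Now $\varphi$ maps $Kt$ isomorphically onto $\sigma K$. The other two cases follow from (\ref{sym}).
\end{proof}

The pairs $(a,b)$ and $(b-1,a+1)$ give the same sequences (\ref{arrows}), so we may assume $a<b$. Up to a shift, the direct sum of these sequences has the same terms as the cone of $\varphi$. Both complexes are exact and bounded on the right. As $\TT^+$ is semisimple, they are isomorphic as complexes of endofunctors. Together with its image under $\xi_1$, this proves the first conjecture of \cite[\S7]{FPS}.

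\begin{theo}\label{odd}
If $a+b\ne0$, then $\X^*_{b+1}\X_{a-1}\simeq\X_a\X_b^*[1]$ in $\HH$.
\end{theo}

\begin{proof}
Now $y$ is odd. Put $D=\theta_1+\theta_2$, $f=\kappa-E_{uw}$ and $e=\kappa'+E_{wu}$. The differentials of $\X_a\X_b^*$ and $\X^*_{b+1}\X_{a-1}$ are $D+f\partial_t$ and $D+e\partial_\tau$. They square to zero, so $e$ and $f$ anticommute with $D$, and $e^2=f^2=0$. Moreover,
$$ef+fe=N_x+N_y-N_u-N_w=a+b.$$
Thus $ef/(a+b)$ and $fe/(a+b)$ are complementary projectors commuting with $D$. Let $\cZ'$ and $\cZ''$ be their images. Then $f$ kills $\cZ''$ and maps $\cZ'$ isomorphically onto $\cZ''$, and $e$ does the opposite. Consequently $\X_a\X_b^*$ is the direct sum of $\cZ'_{a,b}$ and cones of isomorphisms. Likewise $\X^*_{b+1}\X_{a-1}$ is the direct sum of $\cZ''_{a-1,b+1}$ and cones of isomorphisms. Finally, $e:\cZ''_{a-1,b+1}\to\cZ'_{a,b}$ is an isomorphism which lowers the degree $N_u+N_y$ by one.
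\end{proof}

\section{The functors $\cD_\mu$ and Schur-finite objects}

For a partition $\mu$ and $q\ge0$ set
$$\mu^{(q)}=(\mu_1+1,\dots,\mu_q+1,\mu_{q+2},\mu_{q+3},\dots).$$

\begin{lemma}\label{through}
In $\HH$ the complex $\cD_\mu\X_a$ is homotopy equivalent to a complex with terms
$$\cH_{a+q-\mu_{q+1}}\cD_{\mu^{(q)}}\quad\text{in degree }q,\qquad q\ge0,$$
and $\cD_{\mu'}\Y_a$ is homotopy equivalent to a complex with terms
$$\cE_{a+q-\mu_{q+1}}\cD_{(\mu^{(q)})'}\quad\text{in degree }-a-q,\qquad q\ge0.$$
\end{lemma}

\begin{proof}
Evaluate $\X_aM$ on $V\oplus W$, apply (\ref{defD}) to $M(V\oplus(W\oplus\CC u))$, and take the multiplicity of $V_\mu(W)$. This gives a decomposition in $\HH$, finite in each degree,
$$\cD_\mu\X_a=\bigoplus_{j\ge0,\ \lambda}\cH_j\cD_\lambda\otimes\Hom(V_\mu,\X_{a-j}V_\lambda).$$
Split the sum (\ref{theta}) as $\theta_W+\theta_V$. Then $\theta_W$ is the differential of the complex of vector spaces $\Hom(V_\mu,\X_{a-j}V_\lambda)$, while $\theta_V$ lowers $j$. By Proposition \ref{bott}, this complex has homology in degree $q$ exactly when $\lambda=\mu^{(q)}$ and $a-j+q=\mu_{q+1}$, and then the homology is one-dimensional. Split each of these complexes into its homology and a contractible summand, and apply the perturbation lemma with $\delta=\theta_V$. The second statement follows by applying $\xi_1\xi_2$.
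\end{proof}

Let $\A$ be a module category. We say that $M\in K^b(\A)$ is \emph{Schur-finite} if $\cD_\lambda M\simeq0$ for some $\lambda$. Then $\cD_\nu M\simeq0$ for all $\nu\supset\lambda$, because $\cD_\nu$ is a summand of $Q^{|\nu|-|\lambda|}\cD_\lambda$. Write $\cR_{r,s}=\cD_{(s^r)}$ for the functor of the rectangle with $r$ rows and $s$ columns. If $rs=0$, then $\cR_{r,s}=\Id$.

\begin{lemma}\label{schur}
Let $M\in K^b(\A)$.

(a) If $\X_aM$ or $\Y_aM$ is homotopy equivalent to a bounded complex $L$, then $L$ is Schur-finite.

(b) If $M$ is Schur-finite and $\X_{a-1}M\simeq\Y_{-a}M\simeq0$ for some $a$, then $M\simeq0$.
\end{lemma}

\begin{proof}
(a) For $\mu=(n^n)$ the terms in Lemma \ref{through} vanish unless $q\ge\min(n,n-a)$. For large $n$, the complex $\cR_{n,n}L$ is therefore homotopy equivalent to a complex which vanishes in all degrees where $L$ is nonzero. So it is contractible.

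(b) Suppose that $r,s\ge0$ and $\cR_{r+1,s+1}M\simeq0$. We claim that
\begin{equation}\label{stair}
\cR_{r+1,s}\X_{s-r}M\simeq\cR_{r,s+1}M[r],\qquad\cR_{r,s+1}\Y_{r-s}M\simeq\cR_{r+1,s}M[-r].
\end{equation}
For the first formula take $\mu=(s^{r+1})$ in Lemma \ref{through}. The terms with $q<r$ vanish, and the term with $q=r$ is $\cR_{r,s+1}$. For $q>r$ we have $\mu^{(q)}\supset((s+1)^{r+1})$, so these terms take $M$ to contractible complexes. The second formula follows in the same way with $\mu=(r^{s+1})$.

Choose $r,s$ as above with $s-r=a-1$. The first formula gives $\cR_{r,s+1}M\simeq0$. If $r=0$ we are done. Otherwise the second formula, for the pair $(r-1,s)$, gives $\cR_{r,s}M\simeq0$. Repeating this step we reach an empty rectangle.
\end{proof}

\section{Categorification of Clifford algebra}

We first join $\X_a\Y_b$ and $\Y_{b+1}\X_{a-1}$ into one bicomplex by inverting $t$. For odd $y$ and even $t$ put
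$$\cG_{a,b}=\bigoplus_{i\in\ZZ}\cZ_{a+i,b-i}t^i,\qquad d=(\theta_1+\kappa\partial_t)+(\eta_2-E_{wu}t),$$
with total degree $N_u-N_y$. The operators $\theta_1,\eta_2,\kappa,E_{wu}$ square to zero and anticommute, except that $\theta_1\eta_2+\eta_2\theta_1=\kappa E_{wu}$. Since $[\partial_t,t]=1$, we get $d^2=0$.

The isomorphism $\CC[\tau]\to\CC[t^{\pm1}]/\CC[t]$, $\tau^j\mapsto\partial_t^j(t^{-1})$, takes the operators $\tau,\partial_\tau$ to $\partial_t,-t$. By Lemma \ref{wick} we obtain a termwise split exact sequence
\begin{equation}\label{ses}
0\to\X_a\Y_b\to\cG_{a,b}\to\Y_{b+1}\X_{a-1}\to0.
\end{equation}
Between the two total complexes lies a third one, made of Laurent series in $t^{-1}$:
$$\cG_{a,b}^\oplus\ \subset\ \cG_{a,b}^\wedge=\bigoplus_{i\ge0}\cZ^\oplus_{a+i,b-i}t^i\oplus\prod_{i<0}\cZ^\oplus_{a+i,b-i}t^i\ \subset\ \cG_{a,b}^\Pi.$$
All three are complexes of functors $\A\to\widehat\A$.

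\begin{lemma}\label{laurent}
In any module category, $\cG^\wedge_{a,b}\simeq0$ if $a+b<0$, and $\cG^\wedge_{a,-a}\simeq\Id$.
\end{lemma}

\begin{proof}
Put $d_0=-E_{wu}t$ and $N=N_u+N_w$. Then $d_0$ preserves $N$, and $E_{wu}E_{uw}+E_{uw}E_{wu}=N$. On the part $N>0$ the operator $h=-E_{uw}t^{-1}/N$ is thus a contracting homotopy for $d_0$. On the part $N=0$ we have $N_x+N_y=a+b$. This part vanishes if $a+b<0$, and it is $\Id\cdot t^{-a}$, in degree zero, if $a+b=0$. The operator $h(d-d_0)$ strictly lowers the power of $t$, so $1+h(d-d_0)$ is invertible on $\cG^\wedge_{a,b}$. The perturbation lemma applies.
\end{proof}

Assume now that $\A$ is convergent. By induction on the length of a complex, $\X_a$ and $\Y_a$ define endofunctors of $K^b(\A)$. The functors $\X_a$ and $\Y_{-a}$ are biadjoint, and the relations of Theorem \ref{even} hold.

\begin{theo}\label{main}
Let $\A$ be a convergent module category.

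(a) On $K^b(\A)$ there are isomorphisms of functors
$$\Y_{b+1}\X_{a-1}\cong\X_a\Y_b[1]\ \text{ if }a+b<0,\qquad\Y_{b+1}\X_{a-1}\cong\X_a\Y_b[-1]\ \text{ if }a+b>0.$$

(b) Every $M\in K^b(\A)$ has a functorial decomposition $M\cong M^f\oplus M^0$, where $M^f$ is Schur-finite and $M^0$ is annihilated by all $\X_c$ and $\Y_c$. If $M$ is Schur-finite, then $M^0=0$. For every $a$ there is a functorial isomorphism
$$\X_a\Y_{-a}M\oplus\Y_{1-a}\X_{a-1}M\cong M^f.$$
\end{theo}

\begin{proof}
For a complex $C$ in $\A$, both $(\X_aC)^\oplus$ and $(\X_aC)^\Pi$ depend only on the homotopy type of $C$, and they coincide if $C$ is bounded. Hence $(\X_a\Y_bM)^\oplus\to(\X_a\Y_bM)^\Pi$ is a homotopy equivalence, and both complexes represent the composition in $K^b(\A)$. The same holds in the opposite order. By (\ref{ses}), the inclusion $\cG^\oplus_{a,b}M\to\cG^\Pi_{a,b}M$ is a homotopy equivalence. It factors through $\cG^\wedge_{a,b}M$. Therefore $\cG^\oplus_{a,b}M$ is, functorially in the homotopy category, a retract of $\cG^\wedge_{a,b}M$.

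(a) If $a+b<0$, Lemma \ref{laurent} gives $\cG^\oplus_{a,b}M\simeq0$, and the connecting map of (\ref{ses}) is the required isomorphism. Passing to adjoints gives the case $a+b>0$.

(b) Put $\Pi_aM=\cG^\oplus_{a,-a}M$. By Lemma \ref{laurent}, it is the image of an idempotent endomorphism $\pi_a$ of the identity functor of $K^b(\A)$. Write $M\cong\Pi_aM\oplus T_aM$. Naturality of $\pi_a$ gives $\Pi_aT_aM=0$. From (\ref{ses}) we have a distinguished triangle
$$\X_a\Y_{-a}M\to\Pi_aM\to\Y_{1-a}\X_{a-1}M.$$
As $\X_{a-1}\X_a=0$, adjunction shows that there are no nonzero morphisms, in either direction, between objects $\X_aL$ and $\Y_{1-a}L'$. So the triangle splits in a unique way:
\begin{equation}\label{split}
\Pi_a\cong\X_a\Y_{-a}\oplus\Y_{1-a}\X_{a-1}.
\end{equation}
In particular, $\Pi_aM$ is Schur-finite by Lemma \ref{schur}(a).

Call $L$ \emph{$a$-null} if $\X_{a-1}L=\Y_{-a}L=0$. We have
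$$\End(\Y_{-a}L)=\Hom(\X_a\Y_{-a}L,L),\qquad\End(\X_{a-1}L)=\Hom(\Y_{1-a}\X_{a-1}L,L).$$
By (\ref{split}), $L$ is $a$-null if and only if $\Pi_aL=0$.

We claim that an $a$-null object $L$ is annihilated by all vertex operators. Let $c\ne a-1$. Theorem \ref{even} and part (a) give
$$\X_{a-2}\X_cL\cong\X_{c-1}\X_{a-1}L[\pm1]=0,\qquad\Y_{1-a}\X_cL\cong\X_{c+1}\Y_{-a}L[\pm1]=0.$$
Thus $\X_cL$ is $(a-1)$-null. It is Schur-finite by Lemma \ref{schur}(a), so it is zero by Lemma \ref{schur}(b). Similarly, for $c\ne-a$ we have
$$\X_a\Y_cL\cong\Y_{c+1}\X_{a-1}L[\pm1]=0,\qquad\Y_{-a-1}\Y_cL\cong\Y_{c-1}\Y_{-a}L[\pm1]=0,$$
so $\Y_cL$ is $(a+1)$-null and hence zero. This proves the claim, which applies to $L=T_aM$.

If $M$ is Schur-finite, then so is its summand $T_aM$, and $T_aM=0$ by Lemma \ref{schur}(b). Thus, for arbitrary $M$ and $b$, the idempotent $\pi_a$ is the identity on $\Pi_bM$ and zero on $T_bM$. Hence $\pi_a=\pi_b$, and we may put $M^f=\Pi_aM$ and $M^0=T_aM$.
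\end{proof}

To recover the fermions, take copies of $K^b(\A)$ indexed by $m\in\ZZ$. Let $\Psi_i$ act from copy $m$ to copy $m+1$ by $\X_{i-m}$, and let $\Psi_i^*$ act in the opposite direction by $\Y_{m-i}$. If $\A$ is convergent and all objects are Schur-finite, Theorems \ref{even} and \ref{main} read, for $i\neq j$,
\begin{gather*}
\Psi_i^2=(\Psi_i^*)^2=0,\qquad\Psi_i\Psi_i^*\oplus\Psi_i^*\Psi_i\cong\Id,\\
\Psi_i\Psi_j\cong\Psi_j\Psi_i[\pm1],\qquad\Psi^*_i\Psi^*_j\cong\Psi^*_j\Psi^*_i[\pm1],\qquad\Psi_i\Psi^*_j\cong\Psi^*_j\Psi_i[\pm1].
\end{gather*}
Neither hypothesis can be weakened.

\begin{theo}\label{iff}
For a module category $\A$ the following are equivalent.

(i) $M\simeq(\X_a\Y_{-a}M)^\oplus\oplus(\Y_{1-a}\X_{a-1}M)^\oplus$ for all $a\in\ZZ$ and $M\in\A$.

(ii) $\A$ is convergent and all its objects are Schur-finite.
\end{theo}

\begin{proof}
By Theorem \ref{main} we only have to show that (i) implies convergence. All total complexes in this proof are formed with sums. The two summands in (i) are retracts of $M$, so they are homotopy equivalent to objects $M',M''$ of $\A$. Theorem \ref{even} gives $\X_{a-1}M'\simeq0$ and $\Y_{-a}M''\simeq0$.

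For $B\in\A$ and a complex $C$ in $\widehat\A$, the homotopy classes of maps $B\to C$ form the space $H_0(C(B))$. This space commutes with filtered unions and is invariant under quasi-isomorphisms.

The complex $\X_{a-1}M$ is the union of its bounded truncations. Therefore the equivalence $M''\to\Y_{1-a}\X_{a-1}M$ factors through $\Y_{1-a}L$ for some $L\in K^b(\A)$. Next, choose a semi-free resolution $F\to\Y_{-a}M$ in $\widehat\A$. It is a quasi-isomorphism, and $F$ is a filtered union of bounded complexes in $\A$. The functor $\X_a$ preserves quasi-isomorphisms, being a union of bounded complexes of exact functors. Therefore the equivalence $M'\to\X_a\Y_{-a}M$ factors, up to homotopy, through $\X_aL'$ for some $L'\in K^b(\A)$.

It follows that $\X_{a-1}M\simeq\X_{a-1}M''$ is a retract of $\X_{a-1}\Y_{1-a}L$, and that $\Y_{-a}M\simeq\Y_{-a}M'$ is a retract of $\Y_{-a}\X_aL'$. By (i) and induction on the lengths of $L$ and $L'$, the complexes $\X_{a-1}\Y_{1-a}L$ and $\Y_{-a}\X_aL'$ are homotopy equivalent to objects of $K^b(\A)$. So are their retracts, since $K^b(\A)$ is idempotent complete \cite{BS}.
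\end{proof}

We call a category semisimple if it is abelian and every object is a finite direct sum of simple objects.

\begin{theo}\label{ss}
Every semisimple module category is convergent. If $M$ is simple, then each of $\X_aM$ and $\Y_aM$ is either exact, or has simple homology concentrated in one degree. They are all exact if and only if $M$ is not Schur-finite.
\end{theo}

\begin{proof}
Let $L,M$ be simple. By adjunction, $L$ occurs in $H_q(\X_aM)$ if and only if $M$ occurs in $H_{-q}(\Y_{-a}L)$. Assume this, and put $p=a+q$. By Lemma \ref{through}, for every $\mu$ there are embeddings
\begin{equation}\label{emb}
\cD_\mu L\subset\cH_{p-\mu_{q+1}}\cD_{\mu^{(q)}}M,\qquad\cD_{\mu'}M\subset\cE_{q-\mu_{p+1}}\cD_{(\mu^{(p)})'}L.
\end{equation}
In particular, $\cR_{q+1,p+1}$ kills both $L$ and $M$.

Let $1\le r\le q$ and $1\le s\le p$. Taking $\mu=((s-1)^r)$ in the first embedding and $\mu=((r-1)^s)$ in the second, we obtain
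$$\cR_{r,s}M=0\ \Rightarrow\ \cR_{r,s-1}L=0,\qquad\cR_{r,s}L=0\ \Rightarrow\ \cR_{r-1,s}M=0.$$
If $\cR_{q,p}$ killed $L$ or $M$, iteration would lead to an empty rectangle, which is absurd. So $q$ is the largest integer with $\cR_{q,a+q}M\ne0$, and also the largest with $\cR_{q,a+q}L\ne0$. For fixed $a$, it is thus determined by $M$ alone and by $L$ alone. Hence the homology is concentrated in at most one degree, and the category is convergent.

By adjunction, $\Y_{-a}$ kills no simple summand of the homology of $\X_aM$. By Theorem \ref{main}, $\Y_{-a}\X_aM$ is a summand of $M$. So there is at most one such simple summand. The same argument applies to $\Y_aM$. The last assertion follows from Theorem \ref{main}(b).
\end{proof}

Twisting the action by $\xi_1$ gives the same description of the homology of $\X^*_aM$. We can now complete Theorem \ref{odd}. For the complexes of \cite{FPS}, the case $a+b=0$ of (\ref{cl2}) holds on $\TT^+$ when degrees are read modulo $2$, but no choice of shifts makes it hold in the $\ZZ$-graded sense.

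\begin{corollary}\label{diag}
On $\TT^+$ we have
$$(\X_a\X^*_{-a}\oplus\X^*_{1-a}\X_{a-1})V_\lambda\simeq V_\lambda[2q],\qquad q=\#\{j\mid\lambda_j-j\ge a\}.$$
\end{corollary}

\begin{proof}
By Theorem \ref{main}, one of $\X_a\Y_{-a}V_\lambda$ and $\Y_{1-a}\X_{a-1}V_\lambda$ is equivalent to $V_\lambda$, and the other to zero. By Proposition \ref{bott}, in the nonzero one $\X$ contributes the shift $q$ and $\Y$ the shift $-q$. Replacing $\Y$ by $\X^*$ keeps the homology and changes the sign of the shift.
\end{proof}

\section{Categories of sequences and the Cautis--Sussan conjecture}

Consider the category of sequences $(M_n)_{n\ge1}$ of objects of $\TT^+$. Its morphisms are sequences of morphisms, modulo those which vanish for large $n$. The termwise action of $\HH$ makes it a module category. Let $d(\lambda)=\#\{j\mid\lambda_j\ge j\}$. We define two full module subcategories:
\begin{itemize}
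\item $\A_{b}$ consists of the sequences for which $d(\lambda)$ is bounded on the constituents $V_\lambda$ of all $M_n$;
\item $\A_\infty$ consists of the sequences such that, for each $r$, only finitely many $M_n$ have a constituent $V_\lambda$ with $d(\lambda)\le r$.
\end{itemize}

Each of $\X_aM_n$ and $\Y_aM_n$ is homotopy equivalent to its homology, and these equivalences can be taken termwise. By Proposition \ref{bott}, if $\X_aV_\lambda$ or $\Y_aV_\lambda$ has homology in degree $j$, then
\begin{equation}\label{durfee}
\bigl|\,|j|-d(\lambda)\bigr|\le2|a|+1.
\end{equation}
So $\A_b$ is convergent. Its objects are Schur-finite, as $\cR_{r,r}V_\lambda=0$ for $r>d(\lambda)$. Hence all Clifford relations hold on $\A_b$. This case is not covered by \cite{G}: the sequence of hooks $V_{(n,1^n)}$ is killed by no $\cE_q^*$ and no $\cH_q^*$, so every vertex operator takes it to a complex with infinitely many nonzero terms.

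\begin{theo}\label{no1}
On the nonzero module category $\A_\infty$ all complexes $\X_aM$ and $\Y_aM$ are contractible. Consequently the triangle (\ref{cs2}) does not exist in $\HH$, for any $a$ and either choice of total complexes.
\end{theo}

\begin{proof}
The sequence of squares $V_{(n^n)}$ is a nonzero object of $\A_\infty$. For $M\in\A_\infty$, (\ref{durfee}) shows that the homology of $\X_aM_n$ and $\Y_aM_n$ in any fixed degree vanishes for large $n$. Thus $\X_aM\simeq\Y_aM\simeq0$. Both total complexes of $\X_a\Y_{-a}M$ and of $\Y_{1-a}\X_{a-1}M$ are then contractible, and (\ref{cs2}) would force $M=0$.
\end{proof}

By Theorem \ref{main}(a), no convergent category can violate (\ref{cs1}). We use instead a functor from $\HH$ to vector spaces, obtained by continuing the modules $S^n(V)$ to negative $n$.

\begin{theo}\label{no2}
Let $a+b\ne0$. After formal direct sums are adjoined to $\HH$, the complex $(\X_a\Y_b)^\oplus$ is not homotopy equivalent to any shift of $(\Y_{b+1}\X_{a-1})^\oplus$. The same is true with products in place of sums.
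\end{theo}

\begin{proof}
By (\ref{sym}), $\xi_1\xi_3$ takes the pair $\{\X_a\Y_b,\Y_{b+1}\X_{a-1}\}$, up to shifts, to the pair with indices $(1-a,-b-1)$. The involution $\xi_1\xi_2$ takes it to the pair with indices $(b+1,a-1)$ and exchanges sums with products. So it suffices to treat sums, with $k=a+b>0$.

Let $S=\bigoplus_nS^n(V)$. Since $QS=S$, the Leibniz rule gives $FS=S\otimes F_0$ with $F_0\in\TT^+$, for every word $F$ in $P,Q$. Matrix units act on $S$ by vector fields. Hence the generating morphisms of $\HH$ act on these spaces by matrices of differential operators with polynomial coefficients. This property is preserved by $P$ and $Q$, so it holds for all morphisms.

Now take $\dim V=1$, so that $S=\CC[z]$. A differential operator is determined by its action on $\CC[z]$. Therefore the same matrices define a linear functor
$$\Phi(F)=\CC[z^{\pm1}]\otimes F_0(\CC),$$
which extends to direct summands and direct sums. We show that $\Phi(\Y_{b+1}\X_{a-1})$ is exact and $\Phi(\X_a\Y_b)$ is not.

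Here $S(V\oplus\CC u\oplus\CC w)=\CC[z,u,w]$. The complex $\Phi(\cG_{a,b})$ has the basis $y^pu^nx^mw^qt^iz^l$, where
$$p,n\in\{0,1\},\quad q\ge0,\quad l\in\ZZ,\quad m=k+q+n-p,\quad i=b+q-p.$$
The degree is $n-p$, and the differential is
$$d=\partial_uA+yB,\qquad A=z\partial_x-tw,\qquad B=\partial_x\partial_t+w\partial_z.$$
By (\ref{ses}), $\Phi(\X_a\Y_b)$ is the subcomplex $i\ge0$ and $\Phi(\Y_{b+1}\X_{a-1})$ is the quotient.

As $k>0$, the operator $\partial_uz\partial_x$ maps the part $n=1$ bijectively onto the part $n=0$, preserving $p$ and $i$. The operator $\partial_utw$ raises $i$, and $i<0$ in the quotient. So in the quotient $\partial_uA$ is a bijection from the part $n=1$ to the part $n=0$, for each $p$. Hence the quotient is exact.

On the subcomplex define a nonzero functional in the lowest degree $-1$ by
$$\ell(yx^mw^qt^iz^l)=\begin{cases}m!&\text{if }q+l=-b,\\0&\text{otherwise.}\end{cases}$$
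The boundaries in this degree are spanned by the elements
\begin{align*}
yA(x^mw^qt^iz^l)&=y\,(m\,x^{m-1}w^qt^iz^{l+1}-x^mw^{q+1}t^{i+1}z^l),&&i=b+q-1,\\
yB(x^mw^qt^iz^l)&=y\,(mi\,x^{m-1}w^qt^{i-1}z^l+l\,x^mw^{q+1}t^iz^{l-1}),&&i=b+q,
\end{align*}
where $m=k+q\ge1$ and $i\ge0$. The functional $\ell$ clearly vanishes on the first family. On the second it vanishes if $q+l\ne-b$, and otherwise its value is $m!\,(i+l)=m!\,(b+q+l)=0$. Therefore $H_{-1}(\Phi(\X_a\Y_b))\ne0$.
\end{proof}

\end{document}
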